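\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\begin{document}
\title{Exact work--efficiency trade-off for a critical measurement-based heat engine coupled to an arbitrary ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how an ancillary system affects a measurement-based Otto engine whose working fluid is an XX chain of any length. The ancilla may be any finite quantum system, coupled in any way and at any strength to an end ion. We prove that the changes in work and absorbed heat obey a sharp linear inequality whose slope is independent of the ancilla. This gives a necessary and sufficient condition for some ancilla to raise both work and efficiency, and settles a conjecture of Chand and Biswas. For a uniform chain at or above its critical field, every gain in work lowers the efficiency. For nonuniform chains the conjecture is false: one ancillary ion can raise the critical-point efficiency from nearly zero to nearly one, while multiplying the work by an arbitrarily large factor. We also show that three or more ions can operate below the critical field, where the effect of the ancilla can reverse.
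\end{abstract}

\maketitle

\section{Introduction}
A heat engine converts part of the heat drawn from a hot bath into work. When its working fluid is a small quantum system, the converted fraction depends on the energy levels and their populations \cite{quan}, and hence on the interactions between the particles. Exchange coupling can enhance the efficiency of a two-spin Otto engine, within known bounds \cite{thomas,mehta,sonkar}. Enhancement has also been found near phase transitions \cite{campisi,ma,piccitto}.

A working fluid is often part of a larger system. Chand and Biswas \cite{chand} studied this situation for two XX-coupled ions, with the cold bath replaced by a projective measurement. They found that the engine stops below the critical field at which the two lowest levels cross. At that field, their numerical results showed that a third ion increases the work and reduces the efficiency. They conjectured that the same happens whenever the fluid interacts with the rest of a larger system.

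Other models point in both directions. Strong coupling to the reservoirs degrades a qubit Otto engine \cite{newman}, and it also limits engines with optimized protocols \cite{perarnau}. On the other hand, an ancillary spin pair can improve the efficiency of a measurement-based engine \cite{rathnakaran}, and a bound state with the bath can improve both the power and the efficiency of an oscillator engine \cite{wu}. A general answer requires control of the reduced equilibrium state of the fluid. This state is known in the weak and ultrastrong coupling limits \cite{cresser,strachan} and for solvable environments, including a uniform XX chain \cite{zueco}. These results do not cover an interacting ancilla at intermediate coupling.

In this paper, we obtain an exact answer for an XX chain with an arbitrary ancilla at one end. We use the Jordan--Wigner transformation \cite{lsm} and an equation-of-motion identity of the kind that defines the $T$ matrix of a quantum impurity \cite{tmatrix}. The new step is to show that the induced change of the mode populations, suitably normalized, increases with the mode energy for \emph{every} ancilla. A sharp trade-off between work and efficiency follows at all temperatures and coupling strengths.

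Section II presents the model and the results, first around the critical point and then at it. Section III concludes. The longer proofs are in the Appendix.

\section{Implementation of the heat cycle}
\subsection{The model}
The working fluid $S$ consists of $N\ge2$ two-level ions. Dropping a constant that cancels over a cycle, we write its Hamiltonian as ($\hbar=1$)
\begin{align}
H_S(B)&=2B\hat n+K,\qquad \hat n=\sum_{j=1}^N\sigma_+^{(j)}\sigma_-^{(j)},\nonumber\\
K&=\sum_{j=1}^{N-1}J_j\big(\sigma_+^{(j)}\sigma_-^{(j+1)}+{\rm H.c.}\big),
\end{align}
with $J_j>0$. The chain is \emph{uniform} if all $J_j=J$.

The ancilla has any finite dimension and any Hamiltonian $H_A$. Up to terms that can be absorbed in $H_A$, its most general coupling to ion $N$ is
\begin{equation}
V=\sigma_+^{(N)}b+\sigma_-^{(N)}b^\dagger+\sigma_+^{(N)}\sigma_-^{(N)}d,
\label{V}
\end{equation}
where $b$ and $d=d^\dagger$ act on the ancilla. We assume $V\ne0$, and a subscript $0$ marks the corresponding quantities at $V=0$. The model of Ref.~\cite{chand} is a case with $N=2$, apart from the weak coupling of ion 1 to the phonon mode. We return to that coupling in Sec.~\ref{disc}.

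The operators $c_j=\prod_{i<j}(-\sigma_z^{(i)})\sigma_-^{(j)}$ are fermionic, and
\begin{equation}
K=\sum_{k=1}^N\epsilon_k a_k^\dagger a_k,\qquad a_k=\sum_j\psi_k(j)c_j .
\end{equation}
Here $\epsilon_1<\dots<\epsilon_N$ and $\psi_k$ are the eigenvalues and real orthonormal eigenvectors of the tridiagonal hopping matrix. The weight of mode $k$ on the end ion is $u_k=\psi_k(N)^2>0$. Reversing the sign on alternate sites shows that $\epsilon_{N+1-k}=-\epsilon_k$ and $u_{N+1-k}=u_k$. The polarized state $|-\dots-\rangle$ is a ground state down to the critical field
\begin{equation}
B_c=-\epsilon_1/2,
\end{equation}
which equals $J_1/2$ for two ions.

We use the cycle and the definitions of heat and work of Ref.~\cite{chand}, with $B_H>B_c$ and $0<B_L<B_H$. In the heating stage, the fluid and the ancilla reach the state
\begin{equation}
\rho=e^{-\beta H}/Z,\qquad H=H_S(B_H)+H_A+V,
\end{equation}
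where $\beta=1/k_BT_H$. The field is then lowered to $B_L$ at fixed populations of $S$. A selective measurement prepares the ground state of $H_S(B_L)$, and the field is restored. In this ground state the lowest $m$ modes are filled. We have $m=0$ for $B_L\ge B_c$, the polarized state being selected at the crossing.

Let us write
\begin{equation}
E_k=2B_H+\epsilon_k>0,\qquad D=2(B_H-B_L),
\end{equation}
together with $n_k=\langle a_k^\dagger a_k\rangle$ and $n=\sum_kn_k$, where averages are taken in $\rho$. The work output and the absorbed heat are
\begin{equation}
W=D(n-m),\qquad Q_H=\sum_kE_kn_k-\sum_{k\le m}E_k .
\label{WQ}
\end{equation}
The difference $Q_H-W$ is the mean excitation energy of $H_S(B_L)$, which is positive. The cycle is therefore an engine exactly when $n>m$, with efficiency $\eta=W/Q_H$. For $m=0$,
\begin{equation}
\eta=\frac{D}{2B_H+\langle K\rangle/n}.
\label{eta}
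\end{equation}
Without the ancilla, $n_k=f(E_k)$, where $f(x)=1/(1+e^{\beta x})$.

\subsection{Work and efficiency around the critical point}
The effect of the ancilla on all $N$ modes is described by a single function. We prove in Appendix~\ref{Alaw} that, with no approximation,
\begin{equation}
n_k=f(E_k)+w_kR(E_k),\qquad w_k=-u_kf'(E_k)>0,
\label{law}
\end{equation}
where
\begin{align}
R(E)={}&-\langle d\rangle+\beta\int_0^1 ds\,G(s)\nonumber\\
&\times\big[(1-s)e^{s\beta E}-se^{-(1-s)\beta E}\big],\label{R}\\
G(s)={}&{\rm Tr}\big[\rho^{1-s}F\rho^sF^\dagger\big]>0,\qquad F=[c_N,V].\nonumber
\end{align}
In general, $G$ cannot be calculated without solving an interacting many-body problem. Its positivity is enough for us, since
\begin{align}
R'(E)={}&\beta^2\int_0^1ds\,G(s)\,s(1-s)\nonumber\\
&\times\big[e^{s\beta E}+e^{-(1-s)\beta E}\big]>0 .
\label{mono}
\end{align}

We now define two quantities that do not depend on the ancilla,
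\begin{equation}
E_*=\frac{\sum_kw_kE_k}{\sum_kw_k},\qquad \eta_*=\frac{D}{E_*}.
\label{star}
\end{equation}
Since $\sum_kw_k(E_k-E_*)=0$, Eqs.~(\ref{WQ}) and (\ref{law}) give
\begin{align}
&Q_H-Q_{H,0}-E_*(n-n_0)\nonumber\\
&\quad=\sum_kw_k(E_k-E_*)\big[R(E_k)-R(E_*)\big].
\end{align}
By Eq.~(\ref{mono}), every term with $E_k\ne E_*$ is positive. This proves our main result: \emph{for every ancilla, every coupling (\ref{V}), and every temperature,}
\begin{equation}
W-W_0<\eta_*\,(Q_H-Q_{H,0}).
\label{main}
\end{equation}
Any additional work is thus produced at an efficiency below $\eta_*$. When $W$ and $W_0$ are positive, an equivalent form is
\begin{equation}
\frac1\eta-\frac1{\eta_0}>\Big(1-\frac{W_0}{W}\Big)\Big(\frac1{\eta_*}-\frac1{\eta_0}\Big).
\label{trade}
\end{equation}

No other constant can replace $\eta_*$ in Eq.~(\ref{main}). To see this, take one ancillary ion $a$, with level splitting $\omega_a$ and exchange coupling
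\begin{equation}
V=g\big(\sigma_+^{(N)}\sigma_-^{(a)}+{\rm H.c.}\big).
\label{exch}
\end{equation}
Appendix~\ref{Alaw} shows that, for large $|\omega_a|$,
\begin{equation}
\lim_{g\to0}R(E_k)/g^2=1/\omega_a+O(\omega_a^{-2}).
\label{sharp}
\end{equation}
The ratio $(W-W_0)/(Q_H-Q_{H,0})$ then tends to $\eta_*$. Both differences have the sign of $\omega_a$, which we may choose freely.

Equations (\ref{trade}) and (\ref{sharp}) give an exact criterion for any engine with $W_0>0$. \emph{Some ancilla raises both the work and the efficiency if and only if $\eta_*>\eta_0$, and in that case a single ion suffices.} If instead $\eta_*<\eta_0$, an ion with large negative $\omega_a$ raises the efficiency, but only at the expense of work.

Let us apply this criterion on the two sides of the critical point. For a uniform chain of any length, we prove in Appendix~\ref{Auni} that
\begin{equation}
\eta_*<\eta_0\qquad\text{for all }B_L\ge B_c\text{ and all }T_H .
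\label{uni}
\end{equation}
Hence $W\ge W_0$ implies $\eta<\eta_0$, whatever the ancilla may be. The proof covers every chain in which $u_k$ is nonincreasing in $|\epsilon_k|$.

Below the critical point, $m\ge1$. The number $n_0=\sum_kf(E_k)$ increases strictly from $0$ to $N/2$ as $T_H$ grows. If $m<N/2$, the isolated fluid therefore works above a unique threshold temperature, and otherwise it never works. The shutdown found in Ref.~\cite{chand} is the case $N=2$, $m=1$. Every longer chain can work below $B_c$. For a uniform chain with $N\to\infty$, we have $B_c=J$ and $m/N\to\pi^{-1}\arccos(B_L/J)$. The engine then stops at the lower field
\begin{equation}
B_{\rm stop}=J\cos\Big[\int_0^\pi f(2B_H+2J\cos\theta)\,d\theta\Big].
\end{equation}

The role of the ancilla also changes in this region. If the isolated engine works and $2m\ge\lfloor N/2\rfloor$, then $\eta_*>\eta_0$ (Appendix~\ref{Auni}). For $N=3,4,5$, the condition on $m$ holds at every $B_L<B_c$. For uniform chains of these lengths, the critical field is therefore an exact boundary: a working engine can be improved in both respects below it, and never at or above it.

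\subsection{Engine efficiency at the critical point}
We now set $B_L=B_c$ and turn to the conjecture of Ref.~\cite{chand}. It has two parts, an increase of the work and a decrease of the efficiency. We prove in Appendix~\ref{Awork} that every $n_k$ increases, so that $W>W_0$, in each of the following cases.

(a) The coupling is $V=\sigma_x^{(N)}X$, with $X$ any Hermitian operator of any ancilla. The strength is unrestricted.

(b) Ion $N$ is coupled by Eq.~(\ref{exch}) to an ion $a$ in the same field $B_H$. Ion $a$ interacts with an arbitrary further system through an operator $U$, and
\begin{equation}
B_H\ge2B_c+\sqrt2\,\big(|g|+\|U\|\big).
\label{field}
\end{equation}
This includes interacting spin networks of any size and geometry.

(c) The ancilla continues the XX chain, with arbitrary couplings and fields, and the entire chain has no negative one-particle energy. In a common field, this means that $B_H$ is at least the critical field of the entire chain.

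Combining this with Eq.~(\ref{uni}), we find that \emph{for a uniform fluid of any length, in each of the cases (a)--(c) and at every temperature,}
\begin{equation}
W>W_0,\qquad \eta<\eta_0 .
\label{conj}
\end{equation}
For the three-ion chain of Ref.~\cite{chand} without phonons, the restriction in (c) can be removed. There $W>W_0$ for every nonzero coupling $g$ to the third ion, and $\eta$ decreases strictly with $|g|$ (Appendix~\ref{Athree}).

The loss can be large. Consider a uniform chain in the successive limits $N\to\infty$ and $\beta(B_H-J)\to\infty$. The mode sums become modified Bessel functions $I_\nu$ of argument $2\beta J$, and
\begin{align}
D(1/\eta_0-1)&=2J(1-I_1/I_0),\nonumber\\
D(1/\eta_*-1)&=2J(1-I_2/I_1).
\end{align}
For $\beta J\gg1$, these approach $k_BT_H/2$ and $3k_BT_H/2$. In this limit, each unit of additional work carries at least three times as much waste heat as a unit of the original work.

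For general fluids, however, the conjecture fails by the largest possible margin. \emph{For every $\delta>0$, there are a nearest-neighbor antiferromagnetic XX chain, a field $B_H$, and a temperature such that one additional ion in the same field gives}
\begin{equation}
\eta_0<\delta,\qquad \eta>1-\delta,\qquad W>W_0/\delta
\label{counter}
\end{equation}
\emph{at the critical point.} The construction is given in Appendix~\ref{Athree}. The fluid consists of many weakly coupled ions, followed by one strongly coupled pair. Without the ancilla, the weakly coupled ions dominate the cycle and convert heat poorly. The ancilla populates the singlet mode of the pair, which converts heat completely at $B_L=B_c$. The same appendix shows that three working ions already allow a strict increase of both $W$ and $\eta$. By Eq.~(\ref{uni}), two do not.

For two ions, even the efficiency gained by giving up work is limited. Appendix~\ref{Atwo} proves that
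\begin{equation}
\eta\le\frac{D}{2B_H-J\tanh\beta J}
\label{ceil}
\end{equation}
for every ancilla, whereas
\begin{equation}
\eta_0=D\Big[2B_H-\frac{J\sinh\beta J}{\cosh\beta J+e^{-2\beta B_H}}\Big]^{-1}.
\end{equation}
For the values $B_H=J=10$, $B_L=5$, and $k_BT_H=3.5$ used in Ref.~\cite{chand}, these formulas give $\eta_0\simeq0.9931$ and $\eta<0.9935$. The bound (\ref{ceil}) remains valid if ion 1 has a separate ancilla of its own, provided that these two conserve the parity of their joint excitation number.

\subsection{Discussions}\label{disc}
The freedom in choosing the ancilla is smaller than it appears. Every attainable pair $(W,Q_H)$ is reproduced exactly by an XX continuation with at most $N+1$ ions, together with a static level shift of ion $N$ (Appendix~\ref{Ared}). Larger ancillas and more complicated interactions do not enlarge the attainable region.

The proof of Eq.~(\ref{main}) uses nothing about the cooling stage except that its final state is independent of $V$. The inequality and the criterion $\eta_*>\eta_0$ therefore hold also for an ordinary Otto engine with a weakly coupled cold bath, with the corresponding $\eta_0$. Equation (\ref{main}) extends, with $\le$, to an infinite ancilla whenever the reduced states obtained from finite truncations converge.

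Our conclusions about simultaneous improvement survive if we charge for switching $V$ off after heating. Let $d=0$. The free energy of $H_S+H_A+\lambda V$ is concave in $\lambda$ and stationary at $\lambda=0$, so that $\langle V\rangle\le0$. Switching on costs nothing, because the fluid starts with a definite excitation number. The net work and the net heat from the hot bath, including the relaxation of the ancilla, become $W+\langle V\rangle$ and $Q_H+\langle V\rangle$. For a working engine, this can only lower the work and the efficiency, and the impossibility implied by Eq.~(\ref{uni}) persists. The counterexample (\ref{counter}) persists as well (Appendix~\ref{Athree}).

Some restrictions remain. As in Ref.~\cite{chand}, we assume complete thermalization and do not charge for the selective measurement, whose cost is discussed in Ref.~\cite{cost}. Moreover, Eq.~(\ref{main}) is proved for a contact at one end. A phonon mode coupled only to ion $N$ and the ancillary ions is included, but a mode shared by all the ions is not. For two ions, we show separately that a shared mode alone, coupled equally to both, gives $\eta\le\eta_0$ at any strength (Appendix~\ref{Atwo}). When both the third ion and the shared two-level mode of Ref.~\cite{chand} are present, continuity gives Eq.~(\ref{conj}) for sufficiently weak phonon coupling. We make no claim about that combination at strong phonon coupling.

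\section{Conclusion}
We have derived a sharp relation between the additional work and the additional heat caused by any ancilla at the end of an XX working fluid. A comparison of two numbers, $\eta_*$ and $\eta_0$, both calculated without the ancilla, decides whether work and efficiency can be improved together. For uniform chains at or above the critical field they cannot, and the conjectured exchange of efficiency for work holds for three broad classes of ancillas. The conjecture is false for nonuniform chains, and the shutdown at the critical field is special to two ions. It remains to be seen whether a similar relation holds for several contacts, or for fluids that do not map to free fermions.

\appendix
\section{The mode populations}\label{Alaw}
On the operators of the fluid and the ancilla, we introduce the inner product and the map familiar from the recursion method \cite{recursion},
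\begin{equation}
(X,Y)=\langle X^\dagger Y+YX^\dagger\rangle,\qquad LX=[X,H].
\end{equation}
Let $|\alpha\rangle$ be the eigenstates of $H$, with energies $h_\alpha$ and Gibbs weights $p_\alpha>0$. The operators $|\alpha\rangle\langle\gamma|$ are orthogonal eigenvectors of $L$, with eigenvalues $x=h_\gamma-h_\alpha$ and squared norms $p_\alpha+p_\gamma$. Thus $L$ is self-adjoint. Since $p_\gamma=(p_\alpha+p_\gamma)f(x)$,
\begin{equation}
\langle X^\dagger Y\rangle=(X,f(L)Y).
\label{kms}
\end{equation}

For $j<N$, $c_j$ does not act on ion $N$ and commutes with $V$. With $\Pi=\prod_{j=1}^N(-\sigma_z^{(j)})$, we therefore have
\begin{equation}
(L-E_k)a_k=\psi_k(N)F,\qquad F=\Pi b+c_Nd .
\label{eom}
\end{equation}
The operators $\Pi$ and $c_N$ are linearly independent, so $V\ne0$ implies $F\ne0$. Also $(a_k,a_k)=1$. As $\Pi$ anticommutes with each $c_j^\dagger$, we have $(a_k,F)=\psi_k(N)\langle d\rangle$.

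Define the continuous function $q_E$ by
\begin{equation}
f(x)=f(E)+f'(E)(x-E)+q_E(x)(x-E)^2 .
\label{q}
\end{equation}
Inserting this identity with $E=E_k$ in Eq.~(\ref{kms}), and using Eq.~(\ref{eom}), we obtain
\begin{equation}
n_k=f(E_k)+u_k\big[f'(E_k)\langle d\rangle+(F,q_{E_k}(L)F)\big].
\label{exact}
\end{equation}

Direct integration shows that
\begin{equation}
\frac{f(x)-f(E)}{x-E}=-\beta f(E)[1-f(x)]\int_0^1e^{s\beta(E-x)}ds .
\end{equation}
The derivative of the left side with respect to $E$ is $q_E(x)$. Using $f'=-\beta f(1-f)$ and $1/[1-f(E)]=1+e^{-\beta E}$, we find
\begin{align}
\frac{q_E(x)}{-f'(E)}={}&\beta\int_0^1ds\,[1-f(x)]e^{-s\beta x}\nonumber\\
&\times\big[(1-s)e^{s\beta E}-se^{-(1-s)\beta E}\big].
\label{kernel}
\end{align}
Finally,
\begin{align}
(F,[1-f(L)]e^{-s\beta L}F)&=\sum_{\alpha,\gamma}|\langle\alpha|F|\gamma\rangle|^2p_\alpha^{1-s}p_\gamma^s\nonumber\\
&=G(s)>0 .
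\end{align}
Together with Eqs.~(\ref{exact}) and (\ref{kernel}), this proves Eqs.~(\ref{law}) and (\ref{R}).

For the single ion of Eq.~(\ref{exch}), $F=g\Pi\sigma_-^{(a)}$. At $g=0$, the operator $\Pi\sigma_-^{(a)}$ is a unit eigenvector of $L$ with eigenvalue $\omega_a$. By continuity, $R(E)/g^2\to-q_E(\omega_a)/f'(E)$ as $g\to0$. Since $f$ is bounded, Eq.~(\ref{q}) now gives Eq.~(\ref{sharp}).

\section{Comparison of $\eta_*$ and $\eta_0$}\label{Auni}
Let $m=0$. Then $D/\eta_0$ is the mean of $E_k$ with weights $f_k=f(E_k)$, while $E_*$ is the mean with weights $u_kf_k(1-f_k)$. We claim that
\begin{equation}
E_*>\frac{\sum_ku_kf_kE_k}{\sum_ku_kf_k}\ge\frac{\sum_kf_kE_k}{\sum_kf_k}
\label{chain}
\end{equation}
if $u_k$ is nonincreasing in $|\epsilon_k|$. The first inequality holds because $1-f_k$ increases strictly with $E_k$.

For the second, put $\phi_k=f(2B_H+\epsilon_k)+f(2B_H-\epsilon_k)$ and
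\begin{equation}
M_k=\frac{\epsilon_k\sinh\beta\epsilon_k}{\cosh\beta\epsilon_k+e^{-2\beta B_H}},
\end{equation}
which increases with $|\epsilon_k|$. Pairing the modes $\pm\epsilon_k$ turns the last two means in Eq.~(\ref{chain}) into
\begin{equation}
2B_H-\frac{\sum_ku_k\phi_kM_k}{\sum_ku_k\phi_k},\qquad
2B_H-\frac{\sum_k\phi_kM_k}{\sum_k\phi_k}.
\end{equation}
Their order follows from
\begin{equation}
\sum_{k,l}\phi_k\phi_l(u_k-u_l)(M_k-M_l)\le0 .
\end{equation}
For the uniform chain, $\epsilon_k=-2J\cos[k\pi/(N+1)]$ and $u_k=2[1-\epsilon_k^2/(4J^2)]/(N+1)$. This proves Eq.~(\ref{uni}).

Now let $n_0>m$ and $2m\ge\lfloor N/2\rfloor$, for any couplings. Equation (\ref{WQ}) gives
\begin{equation}
\frac D{\eta_0}=2B_H+\frac{\langle K\rangle_0+\sum_{k\le m}|\epsilon_k|}{n_0-m}.
\end{equation}
There are $\lfloor N/2\rfloor$ negative eigenvalues, and $0<f_k<1/2$. Hence
\begin{equation}
-\langle K\rangle_0<\frac12\sum_{\epsilon_k<0}|\epsilon_k|\le\sum_{k\le m}|\epsilon_k|,
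\end{equation}
so that $D/\eta_0>2B_H$. On the other hand, $-f'$ decreases on the positive axis. The lower member of each pair $\pm\epsilon_k$ therefore has the larger $w_k$, and $E_*<2B_H$. It follows that $\eta_*>\eta_0$.

\section{Increase of the work}\label{Awork}
In case (a), $d=0$ and $F=\Pi X$ is Hermitian, so $G(s)=G(1-s)$. We may then replace the bracket in Eq.~(\ref{R}) by its symmetric part,
\begin{equation}
(1-s)\sinh(s\beta E)+s\sinh[(1-s)\beta E].
\end{equation}
This is positive for $E>0$ and $0<s<1$. Hence $R(E_k)>0$.

The same symmetrization applies to the sum of Eq.~(\ref{kernel}) at $x$ and at $-x$, whose weight is $\cosh[(\frac12-s)\beta x]/\cosh(\beta x/2)$. Thus
\begin{equation}
q_E(x)+q_E(-x)>0\qquad(E>0).
\label{even}
\end{equation}

For case (b), we first show that, for $E>0$ and all real $x$,
\begin{equation}
q_E(x)>c\,x(2E-x),\qquad c=\frac{q_E(2E)}{4E^2}>0 .
\label{minor}
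\end{equation}
Write $f''(z)=z\chi(z)$. The function
\begin{equation}
\chi(z)=\frac{\beta^2\tanh(\beta z/2)}{4z\cosh^2(\beta z/2)}
\end{equation}
is even, positive, and decreasing in $|z|$. Taylor's formula gives
\begin{equation}
q_E(x)=\int_0^1(1-\theta)z_\theta\chi(z_\theta)\,d\theta,
\end{equation}
with $z_\theta=(1-\theta)E+\theta x$. Therefore $q_E(x)>0$ for $x\ge0$, and $q_E(x)/x$ decreases for $x>0$.

Positivity proves Eq.~(\ref{minor}) at $x=0$ and for $x\ge2E$. For $0<x<2E$, we have $q_E(x)\ge2Ecx$, which suffices. For $x<-2E$, Eq.~(\ref{even}) gives $q_E(x)>-q_E(|x|)\ge2Ecx$, which again suffices.

For $-2E\le x<0$, we use
\begin{align}
(x-E)^2q_E(x)&=\int_x^E(z-x)z\chi(z)\,dz\nonumber\\
&\ge\chi(E)\int_x^E(z-x)z\,dz\nonumber\\
&=\tfrac16\chi(E)(x-E)^2(2E+x).
\end{align}
To check the inequality, integrate $\max(z-x,0)\,z[\chi(z)-\chi(E)]$ over $z\le E$. The integrand is nonnegative for $z<-E$, and its values at $z$ and $-z$ have a nonnegative sum for $0\le z\le E$. Hence $q_E(x)\ge0$ on the remaining interval, where the right side of Eq.~(\ref{minor}) is negative. This completes the proof of Eq.~(\ref{minor}).

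With $\|X\|_\rho^2=(X,X)$, it follows that
\begin{equation}
(F,q_E(L)F)>c\big[E^2\|F\|_\rho^2-\|(L-E)F\|_\rho^2\big].
\label{moment}
\end{equation}
In case (b), $F=g\Pi\sigma_-^{(a)}$ has $\|F\|_\rho=|g|$, and $LF=2B_HF+[F,U+V]$. Since $\|X\|_\rho\le\sqrt2\|X\|$,
\begin{align}
\|(L-E_k)F\|_\rho&\le|g|\big[2B_c+2\sqrt2(|g|+\|U\|)\big]\nonumber\\
&\le|g|(2B_H-2B_c)\le|g|E_k ,
\end{align}
where we used Eq.~(\ref{field}). Equations (\ref{exact}) and (\ref{moment}) give $n_k>f(E_k)$.

In case (c), let $\mathsf h\ge0$ be the one-particle matrix of the entire chain, and extend $\psi_k$ by zeros. Then $n_k=\langle\psi_k|f(\mathsf h)|\psi_k\rangle$ and $E_k=\langle\psi_k|\mathsf h|\psi_k\rangle$. The vector $\psi_k$ is not an eigenvector of $\mathsf h$, because $g\psi_k(N)\neq0$. Since $f$ is strictly convex on $[0,\infty)$, Jensen's inequality gives $n_k>f(E_k)$.

\section{Three ions and the counterexample}\label{Athree}
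Consider two working ions with coupling $J$, and a third ion in the same field with coupling $g$. Put $\omega=2B_H$, $\Omega=\sqrt{J^2+g^2}$, and $f_\pm=f(\omega\pm\Omega)$. The one-particle eigenvectors are $(J/\Omega,\pm1,g/\Omega)/\sqrt2$, with energies $\omega\pm\Omega$, and $(g,0,-J)/\Omega$, with energy $\omega$. Hence
\begin{align}
n&=\frac{g^2}{\Omega^2}f(\omega)+\frac12\Big(1+\frac{J^2}{\Omega^2}\Big)(f_-+f_+),\nonumber\\
\langle K\rangle&=-\frac{J^2}{\Omega}(f_--f_+),\qquad
\langle V\rangle=\frac{g^2}{J^2}\langle K\rangle .
\label{trimer}
\end{align}

Set $t=\tanh\beta B_H$, $C=\cosh^2\beta B_H$, $y=\beta\Omega/2$, and $Y=\sinh^2y$. Then
\begin{align}
n&=1-t+\frac t2\Big(1+\frac{J^2}{\Omega^2}\Big)\frac{Y}{C+Y},\nonumber\\
-\langle K\rangle&=\frac{J^2}{\Omega}\,\frac{\sinh y\cosh y}{C+Y}.
\end{align}
With $v=y\coth y$ and $y_0=\beta J/2$, their ratio is given by
\begin{equation}
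\frac{\beta J^2n}{-2\langle K\rangle}=\frac{v}{1+t}+\frac{ty_0^2}{2v}+\frac{t(1-t)}{2(1+t)}\,y\tanh y .
\end{equation}
The sum of the first two terms increases with $v$, since $v>y_0$ and $1/(1+t)>t/2$. Both $v$ and $y\tanh y$ increase with $y$. By Eq.~(\ref{eta}), $\eta$ decreases strictly with $|g|$.

For the work, let $r=\Omega^2/J^2>1$. Then $Y>rY_0$, and
\begin{equation}
\Big(1+\frac1r\Big)\frac{Y}{C+Y}>\frac{(r+1)Y_0}{C+rY_0}>\frac{2Y_0}{C+Y_0}.
\end{equation}
The last inequality is equivalent to $(r-1)(C-Y_0)>0$, which holds because $B_H>J/2$. Thus $W>W_0$.

To prove Eq.~(\ref{counter}), add $\ell$ working ions at the free end, at first with zero couplings. This adds $\ell f(\omega)$ to $n$ and leaves $\langle K\rangle$, $\langle V\rangle$, and $B_c=J/2$ unchanged. Choose $J<\Omega<\omega$ and
\begin{equation}
\ell=\big\lceil e^{\beta(J+\Omega)/2}\big\rceil .
\end{equation}
As $\beta\to\infty$, both $f(\omega-J)/[\ell f(\omega)]$ and $\ell f(\omega)/f(\omega-\Omega)$ tend to zero. At $B_L=B_c$, Eqs.~(\ref{eta}) and (\ref{trimer}) then give $W/W_0\to\infty$ and
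\begin{equation}
\eta_0\to1-\frac J\omega,\qquad
\eta\to\frac{\omega-J}{\omega-2J^2\Omega/(J^2+\Omega^2)} .
\end{equation}
First choose $\omega$ so close to $J$ that the first limit is below $\delta$. Next choose $g>0$ so small that $\Omega<\omega$ and the second limit exceeds $1-\delta$. Then Eq.~(\ref{counter}) holds at some finite $\beta$ and $\ell$. Finally, give the $\ell$ vanishing couplings a small positive value and reset $B_L$ to the new $B_c$. The strict inequalities survive by continuity.

In the same limit,
\begin{equation}
\frac{-\langle V\rangle}{W}\to\frac{2g^2\Omega}{(\omega-J)(J^2+\Omega^2)},
\end{equation}
which vanishes as $g\to0$. The construction therefore also works when the switching cost is included.

For three working ions, take $\ell=1$ and let $B_H\to\infty$ at fixed $x=\beta J$. Equation (\ref{trimer}) gives
\begin{equation}
\frac{d\ln(-\langle K\rangle/n)}{d\ln\Omega}\bigg|_{\Omega=J}
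=\frac{x\cosh x+2x-3\sinh x}{(1+2\cosh x)\sinh x}.
\end{equation}
The numerator equals $\sum_{j\ge2}(2j-2)x^{2j+1}/(2j+1)!>0$. Choosing in turn a small $g$, a large $B_H$, and a small positive first coupling, we obtain $\eta>\eta_0$. Case (c) gives $W>W_0$.

\section{Bounds for two ions}\label{Atwo}
Let $p_s$, $p_t$, and $p_2$ be the populations of the singlet, the triplet with one excitation, and $|++\rangle$. Then
\begin{equation}
-\frac{\langle K\rangle}{n}=J\,\frac{p_s-p_t}{p_s+p_t+2p_2}.
\label{pops}
\end{equation}
We compare $\rho$ with a locally rotated copy, a device used in proofs of the absence of symmetry breaking \cite{pfister}. Let $\Theta$ be $\sigma_z^{(1)}$, multiplied by the parity of the ancilla of ion 1 if there is one. Then $\Theta H\Theta^\dagger=H-2K$. The relative entropy of $\rho$ with respect to $\Theta\rho\Theta^\dagger$ is therefore $-2\beta\langle K\rangle=2\beta J(p_s-p_t)$.

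The rotation interchanges $p_s$ and $p_t$ and leaves the other two populations fixed. A measurement cannot increase the relative entropy \cite{lindblad}, so that
\begin{equation}
(p_s-p_t)\ln(p_s/p_t)\le2\beta J(p_s-p_t).
\end{equation}
Hence $1\le p_s/p_t\le e^{2\beta J}$. Equation (\ref{pops}) gives $-\langle K\rangle/n\le J\tanh\beta J$, which is Eq.~(\ref{ceil}).

For a shared mode, take $V=(\sigma_+^{(1)}+\sigma_+^{(2)})b+{\rm H.c.}$ This coupling annihilates the singlet, so $Zp_s$ keeps its uncoupled value. It also has zero expectation in each product $|\varphi\rangle$ of one of the four fluid eigenstates and an eigenstate of $H_A$. The inequality $\langle\varphi|e^{-\beta H}|\varphi\rangle\ge e^{-\beta\langle\varphi|H|\varphi\rangle}$ then shows that $Zp_t$ and $Zp_2$ are at least their uncoupled values. By Eqs.~(\ref{eta}) and (\ref{pops}), $\eta\le\eta_0$.

\section{Reduction to a short ancillary chain}\label{Ared}
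For $j<N$, we have $Lc_j=2B_Hc_j+J_{j-1}c_{j-1}+J_jc_{j+1}$, with $J_0=0$. Hence $c_j=P_{j-1}(L)c_1$ for $j\le N$, where $P_{j-1}$ is a real polynomial of degree $j-1$ that does not depend on the ancilla. Let $\mu$ be the spectral measure of $L$ in the unit vector $c_1$. The anticommutation relations and Eq.~(\ref{kms}) give
\begin{align}
\delta_{ij}&=\int P_{i-1}P_{j-1}\,d\mu,\nonumber\\
\langle c_i^\dagger c_j\rangle&=\int P_{i-1}P_{j-1}f\,d\mu .
\label{mu}
\end{align}
Thus $W$ and $Q_H$ are integrals of two fixed functions against $\mu$.

By Carath\'eodory's theorem in $\mathbb R^{2N}$, some probability measure $\mu'$ with at most $2N+1$ atoms reproduces these two integrals and the moments of orders $1,\dots,2N-2$. The polynomials $P_0,\dots,P_{N-1}$ remain orthonormal for $\mu'$. The Jacobi matrix of $\mu'$ therefore has size between $N$ and $2N+1$. Its leading $N\times N$ block agrees with the one-particle matrix of the fluid, except possibly in the last diagonal entry.

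This Jacobi matrix describes an XX continuation by at most $N+1$ ions, with a level shift on ion $N$. The Gibbs state of that chain satisfies Eq.~(\ref{mu}) with $\mu'$, and so gives the same $W$ and $Q_H$.

\end{document}
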